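# The exact threshold for identifying the dimension of a curve time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bathia, Yao and Ziegelmann asked for the dimension $d$ of the serially dependent part of a curve time series observed in white noise of unknown covariance. We determine when $d$ can be identified from $n$ curves of resolution $p$, in the limit $p/n\to c$. The latent dynamics split into irreducible blocks, each with an explicit strength $\theta$. For a single factor, $\theta$ is the sum of its squared autocorrelations over nonzero lags. One polynomial-time estimator recovers the total dimension, and the autocorrelations, of all blocks with $\theta>c/(1-c)$. No procedure can consistently distinguish Gaussian blocks with $\theta<c/(1-c)$ from noise, uniformly over the unknown loadings and covariance.

## 1. The problem and previous results

Bathia, Yao and Ziegelmann [1] consider curves $Y_t=X_t+\varepsilon_t$. The signal $X_t$ is stationary and varies in a $d$-dimensional space. The noise is white in time, but its covariance is unknown and need not be small. Their idea is that serial dependence alone identifies $d$. The same model for vectors is the factor model of Lam and Yao [2]. Three kinds of results bear on how far this idea can go.

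**Consistency when the signal dominates the sampling error.** This is proved for a fixed model in [1, 3]. For growing dimension it is proved under rate conditions on the factor strengths, by Lam and Yao [2], Gao and Tsay [4], and Qiao, Wang, Yao and Zhang [5].

**Phase transitions for particular statistics.** Let dimension and sample size be proportional. Li, Wang and Yao [6] determine which factors create outlying singular values of the lag-one sample autocovariance matrix. They assume independent factors and noise covariance $\sigma^2I$. Tieplova and Loubaton [7] study outliers of past–future autocovariances and canonical correlations in Gaussian white noise, in order to estimate the state dimension.

**Limits valid for all procedures.** These are known for related models with independent observations and known or scalar noise covariance. Examples are spiked covariance models [8, 9] and the two-view models of Du, Hu and Lepsveridze [10].

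To my knowledge, no matching necessary and sufficient condition was known for the time series problem, even for deciding between $d=0$ and $d=1$. This paper gives one for every fixed $d$. It uses all lags and allows dependent factors and arbitrary unknown covariance.

## 2. Results

### 2.1 Model

We observe
$$Y_t=\mu+G\binom{z_t}{w_t},\qquad t=1,\dots,n, \tag{1}$$
in a real Hilbert space, with $z_t\in\mathbb R^d$ and $w_t\in\mathbb R^{p-d}$. The mean $\mu$ and the injective linear map $G$ are unknown and may depend on $n$. The dimension $d$ is fixed and $p/n\to c\in[0,\infty]$. For curves obtained by linear smoothing, $p$ is typically the number of grid values or basis coefficients retained. Put
$$\gamma=\frac{c}{1-c}\quad(c<1),\qquad \gamma=\infty\quad(c\ge1).$$

Every Gaussian model of [1] whose covariance has rank $p$ has the form (1). Indeed, whiten $Y_t$, and let $z_t$ and $w_t$ be its coordinates in the whitened signal space and in the orthogonal complement. All lagged covariances are supported on the first space, so $w$ is i.i.d. and independent of $z$.

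We use the following assumptions.

* **(N)** The $w_t$ are i.i.d. and independent of $z$. Their coordinates are independent, with mean 0, variance 1, and uniformly bounded moments of each order.
* **(S)** The process $z$ is stationary with a fixed law, mean 0 and identity covariance. The matrices $R_k=E z_{t+k}z_t^\top$ are square summable. For some $a>0$, the sample mean and the errors of the sample autocovariances at lags $0\le k\le\log n$ are uniformly $O_P(n^{-a})$.
* **(G)** The process $z$ is a fixed stationary Gaussian process with mean 0 and identity covariance, $\sum_k\|R_k\|<\infty$, and $F(\omega)=\sum_kR_ke^{-ik\omega}$ is positive definite for all $\omega$. The noise is standard Gaussian, i.i.d. and independent of $z$.

Assumption (G) implies (N) and (S). Throughout, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm.

### 2.2 Blocks and their strength

A *system* of dimension $m$ is a square-summable family $A=(A_k)_{k\ne0}$ of real $m\times m$ matrices with $A_{-k}=A_k^\top$. Two systems are *equivalent* if one orthogonal matrix conjugates the first into the second. A system is *irreducible* if its matrices have no common proper nonzero invariant subspace.

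The family is closed under transposition, so every system is an orthogonal direct sum of irreducible *blocks*. Define the *strength*
$$\theta(A)=\lambda_{\max}\Big(\sum_{k\ne0}A_k\otimes A_k\Big).$$

As in [1], no part of the signal is white noise; that is, $R=(R_k)_{k\neq 0}$ has no zero block. Let $R^{\rm vis}$ be the sum of the blocks of $R$ with $\theta>\gamma$, and let $d_\gamma$ be its dimension. Call $R$ *noncritical* if no block has $\theta=\gamma$.

**Theorem 1 (attainability).** *Let $0\le c<1$ and assume (N). The estimator $(\hat d,\hat A)$ of Section 4 uses only the data and $p$. Its law does not depend on $\mu$ or $G$, and it is computed from the Gram matrix in $n^{3+o(1)}$ operations.*

*(a) Whatever the law of $z$, $P(\hat d\le d)\to1$.*

*(b) If (S) holds and $R$ is noncritical, then $P(\hat d=d_\gamma)\to1$. Moreover, for every $k_0$,*
$$\min_{O\ \mathrm{orthogonal}}\ \max_{1\le k\le k_0}\|O\hat A_kO^\top-R^{\rm vis}_k\|\to0\quad\text{in probability}.$$

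Write $P_n\lhd Q_n$ (contiguity) if $Q_n(E_n)\to0$ implies $P_n(E_n)\to0$.

**Theorem 2 (impossibility).** *Assume (G), and let $R=R'\oplus R''$ with $\theta(R'')<\gamma$. Consider model (1) with dynamics $R$, and model (1) with dynamics $R'$ and the same $p$, both with $\mu=0$. There is a prior on $G$ for each model such that the resulting laws of $(Y_1,\dots,Y_n)$ satisfy $P_{n,R}\lhd P_{n,R'}$.*

Call a possibly randomized estimator $\tilde d$ *honest* if $\sup_{\mu,G}P(\tilde d>d)\to0$ in every model satisfying (G). This asks only that it does not invent factors.

**Corollary 3.** *Assume (G), with $R$ noncritical. Every honest estimator satisfies $\sup_GP(\tilde d\le d_\gamma)\to1$. One honest estimator, the same for all $R$, satisfies $\inf_{\mu,G}P(\hat d=d_\gamma)\to1$. Thus $d$ can be identified if and only if*
$$c<\frac{\theta_{\min}}{1+\theta_{\min}},$$
*where $\theta_{\min}$ is the smallest strength of a block.*

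*Proof.* Apply Theorem 2 with $R'=R^{\rm vis}$ to the event $\{\tilde d>d_\gamma\}$. For attainability use Theorem 1, or $\hat d=0$ when $c\ge1$. ∎

### 2.3 Consequences and scope

**One factor.** The threshold is
$$2\sum_{k\ge1}R_k^2=\frac p{n-p}.$$
For Gaussian $X_t=\xi_t\varphi$ and invertible noise covariance $\Sigma$, we have $R_k=\frac s{1+s}\operatorname{corr}(\xi_{t+k},\xi_t)$, where $s=\operatorname{Var}(\xi_t)\langle\varphi,\Sigma^{-1}\varphi\rangle$.

For comparison, sample canonical correlation analysis of two $p$-dimensional vectors, from independent observations, detects a correlation $\rho$ when $\rho^2>p/(n-p)$ [11]. If $R_k=\rho^{|k|}$, that benchmark would require $n>p(1+\rho^2)/\rho^2$. The true requirement is exactly half as large.

**Factors become identifiable in blocks.** Let
$$R_1=\begin{pmatrix}\rho&-\epsilon\\ \epsilon&0\end{pmatrix},\qquad R_k=0\quad(k\ge2),$$
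with $2\rho^2>\gamma$ and $0<|\epsilon|<\frac12-|\rho|$. This system is irreducible and $\theta\ge2\rho^2$. So $d=2$ is identified however small the fixed $\epsilon$ is, although the second singular value of $R_1$ is of order $\epsilon^2$. An independent factor of that size would be invisible. For any irreducible $R$, the identifiable dimension jumps directly from $0$ to $d$.

**Scope.** The critical case $\theta=\gamma$ and the optimal accuracy for the loading space are not treated. The estimator is built to reach the asymptotic threshold, and no finite-sample performance is claimed.

The priors in Theorem 2 use ill-conditioned $G$. Extra knowledge of the covariance, as assumed in [2, 6], can lower the threshold. An obstruction remains even if $\operatorname{Cov}(Y_t)=I_p$ is known. To see this, take $d=1$, $\sup|F-1|<1$ and $G$ Haar orthogonal. Let $\Delta=(R_{s-t})_{s,t\le n}-I$, and let $q$ be a coordinate of a uniform unit vector in $\mathbb R^p$. The likelihood ratio against white noise has second moment
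$$E\det(I-q^2\Delta^2)^{-1/2}\le E(1-q^2)^{-n\theta/2},$$
which is bounded when $\theta<c$.

**Methods.** The estimator adapts the cycle-counting idea of Mossel, Neeman and Sly [12]. The lower bound uses the conditional second moment method (see [9]) and the amenability argument behind the Hunt–Stein theorem [13]. The main additional steps are the recovery of a system from noisy traces, a log-determinant inequality (Lemma 9), and a prior that extends the bound to non-invariant procedures (Proposition 11).

## 3. Two facts about systems

For systems $A,B$, let $\mathcal T_{A,B}(X)=\sum_{k\ne0}A_kXB_k^\top$. This operator is symmetric for the Frobenius inner product, and its matrix is $\sum_{k\neq0} A_k\otimes B_k$. It splits as a direct sum when $A$ or $B$ does.

A *word* is a sequence $v=(k_1,\dots,k_j)$ of nonzero integers. Put $\chi_A(v)=\operatorname{tr}(A_{k_1}\cdots A_{k_j})$. Then
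$$\langle\chi_A,\chi_B\rangle_j:=\sum_{|v|=j}\chi_A(v)\chi_B(v)=\operatorname{tr}\mathcal T_{A,B}^{\,j}. \tag{2}$$

The inequality in the next lemma is a form of Haagerup's Cauchy–Schwarz inequality.

**Lemma 4.** *We have $\|\mathcal T_{A,B}\|\le\sqrt{\theta(A)\theta(B)}$. Suppose $A,B$ are irreducible, $\theta(A)\le\theta(B)$, and $\theta(B)>0$ is an eigenvalue of $\mathcal T_{A,B}$. Then $A$ and $B$ are equivalent.*

*Proof.* Take a singular value decomposition $X=\sum s_ie_if_i^\top$. Put $X_1=\sum s_ie_ie_i^\top$ and $X_2=\sum s_if_if_i^\top$. By Cauchy–Schwarz,
$$|\langle X,\mathcal T_{A,B}X\rangle|=\Big|\sum_{k,i,j}s_is_j(e_i^\top A_ke_j)(f_i^\top B_kf_j)\Big|\le\langle X_1,\mathcal T_{A,A}X_1\rangle^{1/2}\langle X_2,\mathcal T_{B,B}X_2\rangle^{1/2}.$$
This proves the bound.

For the second assertion, take $X$ to be an eigenvector for $\theta(B)$. Equality holds throughout, so $\theta(A)=\theta(B)$ and $\mathcal T_{A,A}X_1=\theta(A)X_1$. If $X_1x=0$, then $\sum_kx^\top A_kX_1A_k^\top x=0$. So $\ker X_1$ is invariant, and $X_1$ is invertible. The same holds for $X_2$. Thus $(e_i)$ and $(f_i)$ are bases, and equality in Cauchy–Schwarz gives $e_i^\top A_ke_j=f_i^\top B_kf_j$ for all $i,j,k$. ∎

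It follows that $\theta(A)=\|\mathcal T_{A,A}\|$, and that the strength of a direct sum is the largest strength of its summands. Testing $\mathcal T_{A,A}$ on rank-one matrices and on $I$ gives
$$\|A_k\|^2\le\theta(A),\qquad \sum_k\|A_k\|_F^2\le\theta(A)\dim A. \tag{3}$$

**Lemma 5.** *Let $0\le\gamma<\infty$. Suppose that, for every system $B$ with $\theta(B)\le1$, the operators $\mathcal T_{A,B}$ and $\mathcal T_{R,B}$ have the same eigenvalues outside $[-\sqrt\gamma,\sqrt\gamma]$, with multiplicity. Then $A$ and $R$ have the same blocks of strength greater than $\gamma$, up to equivalence and with multiplicity.*

*Proof.* Cancel equivalent blocks of $A$ and $R$ in pairs. This preserves the hypothesis. Let $B_0$ be a remaining block, on either side, of largest strength $\theta$, and suppose $\theta>\gamma$. With $B=B_0/\sqrt\theta$, that side has the eigenvalue $\sqrt\theta$. So some block on the other side produces it too. By Lemma 4 that block is equivalent to $B_0$, a contradiction. ∎

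Taking $A=R$ shows that $d_\gamma$, and $R^{\rm vis}$ up to equivalence, do not depend on the chosen decomposition.

## 4. The estimator and proof of Theorem 1

### 4.1 Definition

We work on the space $\mathbf 1^\perp\subset\mathbb R^n$, of dimension $N=n-1$. Let $S$ be the cyclic shift, $(Sx)_t=x_{t-1}$. Let $P$ project onto the range of the Gram matrix $(\langle Y_s-\bar Y,Y_t-\bar Y\rangle)_{s,t}$.

Write $Z$ and $W$ for the matrices with rows $z_t^\top$ and $w_t^\top$. Then $P$ projects onto the span of their centred columns, so it does not depend on $\mu$ or $G$. Set
$$\gamma_n=\frac p{N-p},\qquad H=P-\gamma_n(I-P),\qquad T_v(H)=\operatorname{tr}(S^{k_1}H\cdots S^{k_j}H).$$
Draw one uniform permutation matrix $\pi$, and put
$$\hat\chi(v)=T_v(H)-T_v(\pi H\pi^\top).$$
We will show that $\hat\chi(v)$ equals $\chi_R(v)$ plus noise of size roughly $\gamma^{|v|/2}$.

Choose
$$\ell=\lceil(\log n)^{1/3}\rceil,\qquad K=\lceil\ell^{1/4}\rceil,\qquad\delta=1/\log\ell.$$
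Let $\mathcal G_m$ be the set of $m$-dimensional systems that vanish for $|k|>K$ and have entries in $[-1,1]\cap2^{-\ell^2}\mathbb Z$. For $m=0$ it contains only the empty system, with $\chi=0$.

Say that $A$ *fits* if
$$|\langle\hat\chi-\chi_A,\chi_B\rangle_j|\le(\gamma_n+\delta)^{j/2} \tag{4}$$
for all $\ell\le j\le2\ell$ and all $B\in\mathcal G_K$ with $\theta(B)\le1$.

**Define $\hat d$ as the least $m\le K$ such that some $\hat A\in\mathcal G_m$ fits.** Ties are broken in a fixed order. If nothing fits, put $\hat d=K$ and $\hat A=0$.

Only words with letters $|k|\le K$ enter (4), and there are $n^{o(1)}$ of them. Also $|\mathcal G_K|=\exp O(\ell^{11/4})=n^{o(1)}$. This gives the running time.

### 4.2 Alternating products of the noise projection

Let $u_1,\dots,u_r$, with $r=p-d$, be the centred columns of $W$. Let $P_0$ project onto their span, and $P_i$ onto the span with $u_i$ omitted. Put $H_i=P_i-\gamma_n(I-P_i)$ for $0\le i\le r$, and $\tau=N^{-1}\operatorname{tr}$. Then
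$$I-H_i=(1+\gamma_n)(I-P_i),\qquad H_i^2=\gamma_nI+(1-\gamma_n)H_i. \tag{5}$$

In this subsection words have letters $0<|k|\le2K$. Write $L_v(H)=S^{k_1}HS^{k_2}\cdots HS^{k_j}$. A *chain* is an expression $H$ or $HL_v(H)H$ with at most $4\ell$ factors $H$. A *monomial* is any product of powers of $S$ and at most $5\ell$ factors $H$.

The notation $X=O^*(b)$ means $\|X\|_{L^q}\le C_q^\ell\, b$ for each fixed $q$. All bounds are uniform over indices, words and deterministic unit vectors.

The next lemma is a quantitative form of asymptotic freeness.

**Lemma 6.** *For every chain $\mathcal C$ and all deterministic unit vectors $x,x'$,*
$$\|x^\top\mathcal C(H_0)x'\|_{L^2}\le n^{-1/2+o(1)}.$$

*Proof.* For deterministic $D$ and $x$, Whittle's inequalities [14] give
$$\|u_i^\top Du_i-\operatorname{tr}D\|_{L^q}\le C_q\|D\|_F,\qquad\|x^\top u_i\|_{L^q}\le C_q|x|. \tag{6}$$
Set $y_i=(I-H_i)u_i/\sqrt N$ and $\lambda_i=u_i^\top(I-H_i)u_i/N$. By (5), $|y_i|^2=(1+\gamma_n)\lambda_i$.

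Since $\tau(I-H_i)\ge1$, (6) shows that all $\lambda_i\ge1/2$ outside an event of probability $O(n^{-q})$, for every $q$. Off that event the $u_i$ are linearly independent, and $\tau(I-H_i)=1+O(1/n)$. Hence $\lambda_i=1+O^*(n^{-1/2})$. Off the same event,
$$H_0=H_i+\frac{y_iy_i^\top}{\lambda_i},\qquad P_0=\sum_{i=1}^r\frac{u_iy_i^\top}{\sqrt N\lambda_i}. \tag{7}$$
The second identity is checked on each $u_i$ and on the orthogonal complement of their span. In denominators we read $\lambda_i$ as $\max(\lambda_i,1/2)$. Then (7) holds up to $O^*(n^{-10})$, an error we omit.

Let $M$ be a monomial. Deleting or replacing one column changes $M(H_0)$ by a matrix of rank $O(\ell)$ and norm at most $C^\ell$. The bounded differences inequality therefore gives
$$\tau(M(H_i))=E\tau(M(H_0))+O^*(n^{-1/2}). \tag{8}$$

By (7), $M(H_0)-M(H_i)$ is a sum of at most $C^\ell$ terms
$$\zeta\,M'(H_i)\,y_iy_i^\top M''(H_i), \tag{9}$$
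where $|\zeta|\le C^\ell$, and $M',M''$ are initial and final segments of $M$. Since $u_i$ is independent of $H_i$, (6) gives
$$x^\top\big(M(H_0)-M(H_i)\big)x'=O^*(n^{-1}). \tag{10}$$
By the Efron–Stein inequality, $\operatorname{Var}(x^\top\mathcal C(H_0)x')\le C^\ell/n$. It remains to bound the mean.

Let $\epsilon_j$ be the maximum of $\|E\mathcal C(H_0)\|$ over chains with at most $j$ factors $H$, and put $\epsilon_0=0$. By (5) and (6),
$$y_i^\top L_v(H_i)y_i=(1+\gamma_n)\,\tau\big((I-H_i)L_v(H_i)\big)+O^*(n^{-1/2}).$$
Each of $\tau(L_v)$ and $\tau(HL_v)$ is either $\tau(S^k)=-1/N$, or the normalized trace of a power of $S$ times a chain with at most $|v|$ factors $H$. So (8) gives
$$y_i^\top L_v(H_i)y_i=O^*(n^{-1/2}+\epsilon_{|v|}). \tag{11}$$

Now write a chain with $j$ factors as $Hg(H)$. By (7),
$$x^\top P_0\,g(H_0)x'=\sum_i\frac{x^\top u_i}{\sqrt N\lambda_i}\,y_i^\top g(H_0)x'.$$
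In the $i$th summand, replace $g(H_0)$ by $g(H_i)$ and then $\lambda_i$ by 1. In the expansion (9) of $g$, each $M'$ is some $L_v$ with $|v|\le j-1$. By (6) and (11), the error in each summand is $O^*(n^{-1}(n^{-1/2}+\epsilon_{j-1}))$.

The new summand has expectation $N^{-1}E\,x^\top(I-H_i)g(H_i)x'$. Use (10) to restore $H_0$, and note that $\frac pN(I-H_0)=\gamma_n(I-P_0)$. Summing over $i$,
$$\big|E\,x^\top\big(P_0-\gamma_n(I-P_0)\big)g(H_0)x'\big|\le C^\ell(n^{-1/2}+\epsilon_{j-1}).$$
The operator in parentheses is $H_0$. Hence $\epsilon_j\le C^\ell(n^{-1/2}+\epsilon_{j-1})$, and
$$\epsilon_{4\ell}\le e^{O(\ell^2)}n^{-1/2}=n^{-1/2+o(1)}.\qquad∎$$

### 4.3 Signal and noise in the traces

From now on, the words indexing $T_v$ have length $j\in[\ell,2\ell]$ and letters $|k|\le K$.

Let $\bar Z$ be an orthonormal basis of the span of the centred columns of $Z$. When these have full rank, take their polar factor. Put $\hat R_k=\bar Z^\top S^k\bar Z$ for $0<|k|\le K$, and $\hat R_k=0$ for $|k|>K$.

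**Lemma 7.** *(a) Uniformly in $Z$,*
$$E\big[\,|T_v(H)-T_v(H_0)-\chi_{\hat R}(v)|\ \big|\ Z\big]\le n^{-1/2+o(1)}.$$
*(b) If $\sum_{|v|=j}a_v^2=1$, then*
$$\operatorname{Var}\Big(\sum_va_vT_v(H_0)\Big)\le Cj^2\gamma_n^{j-1}+n^{-1/2+o(1)}.$$

*Proof.* (a) Put $J=(I-H_0)\bar Z$. The matrix $H-H_0$ is $1+\gamma_n$ times the projection onto the range of $J$. Also
$$J^\top J=(1+\gamma_n)(I-\bar Z^\top H_0\bar Z).$$
So $H-H_0-JJ^\top$ has rank at most $d$ and norm at most $C\|\bar Z^\top H_0\bar Z\|$. By Lemma 6 we may replace $H$ by $H_0+JJ^\top$.

Expand the trace. Each term other than $T_v(H_0)$ is the trace of a product of matrices $J^\top L_{v'}(H_0)J$, where the segments $v'$ partition $v$ cyclically. Each such matrix has norm at most $C^{|v'|}$. Expand the two factors $I-H_0$ and apply Lemma 6 to shifted columns of $\bar Z$. Up to $n^{-1/2+o(1)}$ in $L^2$, the matrix is $\hat R_k$ if $v'=(k)$, and zero if $|v'|\ge2$. Only the partition into single letters survives, and it gives $\chi_{\hat R}(v)$.

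(b) First, for words of length $j$,
$$E\tau\big(L_v(H_0)^\top L_{v'}(H_0)\big)=\gamma_n^{j-1}\mathbf 1_{v=v'}+O(n^{-1/2+o(1)}). \tag{12}$$
If the first letters differ, the product is a single $L_{v''}$, whose expected normalized trace is small by Lemma 6. If they agree, apply (5) to the central $H_0^2$. This gives $\gamma_n$ times the product for the shortened words, plus a multiple of a single $L_{v''}$. Induction from length one proves (12). By (8), it also holds for $H_i$.

Let $f=\sum a_vT_v$, and expand $f(H_0)-f(H_i)$ using (7). A term with two or more insertions of $y_iy_i^\top$ contains at least two factors of the form (11). Hence, up to $n^{-1+o(1)}$ in $L^2$,
$$f(H_0)-f(H_i)=y_i^\top D(H_i)y_i,\qquad D=\sum_{s=1}^j\sum_va_v^{(s)}L_v.$$
Here $a^{(s)}$ is the unit vector obtained from $a$ by rotating words $s$ places.

By (6), the variance of $y_i^\top D(H_i)y_i$ given the other columns is at most $CN^{-1}\tau(D^\top D)$. By (12),
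$$E\tau(D^\top D)\le j^2\gamma_n^{j-1}+n^{-1/2+o(1)}.$$
Summing over $i$ with the Efron–Stein inequality proves (b). ∎

### 4.4 The true system fits

Call an error *negligible* if its maximum over the words in (4) is $O_P(e^{-\ell^{3/2}})$. By (3), $\sum_{|v|=j}|\chi_B(v)|\le K(2K)^{2\ell}$, while the right side of (4) is at least $\delta^\ell$. So a negligible error contributes $o_P(1)$ times the right side of (4), uniformly.

Lemma 7 also applies to the permuted data, because $\pi W$ has the law of $W$ and is independent of $\pi Z$. For centred unit vectors $x,x'$,
$$E\Big(\sum_tx_{\pi(t)}x'_{\pi(t-k)}\Big)^2=O(1/n).$$
Indeed, by inclusion–exclusion, a term of the expanded square involving $s$ distinct times has expectation $O(n^{-s})$. There are $O(n)$ terms with $s\in\{2,3\}$ and $O(n^2)$ with $s=4$.

So the autocorrelations of the permuted signal are negligible, and
$$\hat\chi=\chi_{\hat R}+\xi+\text{negligible},\qquad\xi(v)=T_v(H_0)-T_v(\pi H_0\pi^\top),\qquad E\xi=0.$$

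The vector $(\chi_B(v))_{|v|=j}$ is a polynomial of degree $j$ in the $K^3$ free entries of $B$. It therefore lies in a fixed subspace of dimension at most $(j+1)^{K^3}$. By (2), its squared norm is at most $K^2$ when $\theta(B)\le1$. Apply Lemma 7(b) to an orthonormal basis of that subspace:
$$E\sup_B\langle\xi,\chi_B\rangle_j^2\le CK^2(j+1)^{K^3}\big(j^2\gamma_n^{j-1}+n^{-1/2+o(1)}\big).$$
We have $\gamma_n^{j-1}/(\gamma_n+\delta)^j\le\delta^{-1}e^{-\delta\ell/C}$ and $K^3\log\ell=o(\delta\ell)$. Summing over $j$ gives
$$\max_{j,B}\frac{|\langle\hat\chi-\chi_{\hat R},\chi_B\rangle_j|}{(\gamma_n+\delta)^{j/2}}\to0\quad\text{in probability}. \tag{13}$$
Rounding $\hat R$ to the grid changes $\chi_{\hat R}$ negligibly. The rounded system therefore fits with probability tending to one. This proves Theorem 1(a).

Under (S), $\chi_{\hat R}-\chi_R$ is negligible, so (13) holds for $R$. Write $R=R^{\rm vis}\oplus R''$. If $R''$ is nonempty, noncriticality gives $\theta(R'')<\gamma$. By (2) and Lemma 4,
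$$|\langle\chi_{R''},\chi_B\rangle_j|\le dK\,\theta(R'')^{j/2}=o\big((\gamma_n+\delta)^{j/2}\big).$$
Thus there are events $\mathcal E_n$, with probability tending to one, on which both $R$ and the truncated, rounded $R^{\rm vis}$ fit. On $\mathcal E_n$ we have $\hat d\le d_\gamma$, and for all $j,B$ in (4),
$$\big|\operatorname{tr}\mathcal T_{\hat A,B}^{\,j}-\operatorname{tr}\mathcal T_{R,B}^{\,j}\big|\le2(\gamma_n+\delta)^{j/2}. \tag{14}$$

### 4.5 No smaller system fits

**Lemma 8.** *Let $\nu_n\to\nu$ weakly, where the $\nu_n$ are signed measures on a fixed compact interval, each supported on at most $s$ points. Suppose that $|\int x^jd\nu_n|\le2\rho_n^j$ for $\ell\le j\le2\ell$, where $\ell\to\infty$ and $\rho_n\to\rho$. Then $\nu$ vanishes outside $[-\rho,\rho]$.*

*Proof.* Let $\phi$ be smooth and compactly supported in $\{|x|\ge\rho'\}$, with $\rho'>\rho$. Let $q_n$ be a polynomial of degree less than $s$ that interpolates $x^{-\ell}\phi(x)$ on the support of $\nu_n$, given by Newton's formula. Divided differences are bounded by derivatives, so its coefficients are $O(\ell^s\rho'^{-\ell})$. Hence
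$$\int\phi\,d\nu_n=\int x^\ell q_n\,d\nu_n=O\big(\ell^s(\rho_n/\rho')^\ell\big)\to0.\qquad∎$$

Take any sequence of outcomes in $\mathcal E_n$, along any subsequence of $n$. Pass to a further subsequence on which $\hat d=m\le d_\gamma$ is constant and $\hat A_k\to A_k$ for every $k$.

Fix a finitely supported system $B$ with dyadic entries and $\theta(B)\le1$. After padding with zeros, it belongs to $\mathcal G_K$ for large $n$. Apply Lemma 8 to the difference of the eigenvalue counting measures in (14). It shows that $\mathcal T_{A,B}$ and $\mathcal T_{R,B}$ have the same eigenvalues outside $[-\sqrt\gamma,\sqrt\gamma]$, with multiplicity. By continuity this holds for every finitely supported $B$ with $\theta(B)\le1$.

Let $A'$ be a truncation of $A$ to finitely many lags. If $\theta(A')>\gamma$, the choice $B=A'/\sqrt{\theta(A')}$ and Lemma 4 give $\theta(A')\le\theta(R)$. So by (3), $A$ is square summable. The agreement of eigenvalues now extends by continuity to all systems $B$ with $\theta(B)\le1$.

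By Lemma 5, $A$ contains a copy of $R^{\rm vis}$. Since $m\le d_\gamma$, we get $m=d_\gamma$, and $A$ is equivalent to $R^{\rm vis}$. The outcomes and subsequence were arbitrary, so both conclusions of Theorem 1(b) hold uniformly on $\mathcal E_n$. ∎

## 5. Proof of Theorem 2

It suffices to treat the case where $R'$ is empty and $0<c<1$. The Gaussian process belonging to $R'$ is independent of everything else, so it can be appended as untouched coordinates in both models. If $c\ge1$, choose $c'<1$ with $\theta(R'')<c'/(1-c')$. Then work with $\lfloor c'n\rfloor$ coordinates and append the rest as untouched white noise.

Identify a fixed $p$-dimensional subspace of the Hilbert space with $\mathbb R^p$. We now work in $\mathbb R^n$, without centring. The hypothesis $\theta(R)<\gamma$ becomes
$$(1-c)\kappa<1,\qquad\kappa:=1+\theta(R). \tag{15}$$
By Parseval's identity and Lemma 4, $\kappa$ is the norm, for the Frobenius inner product, of
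$$X\mapsto X+\mathcal T_{R,R}X=\frac1{2\pi}\int_{-\pi}^{\pi}F(\omega)XF(\omega)\,d\omega.$$

We may assume that $n$ is divisible by any fixed integer. To arrange this, add boundedly many observations; contiguity survives discarding them.

### 5.1 A log-determinant inequality

For $\|Q\|<1$, put $\Psi(Q)=-\log\det(I-QQ^*)$.

**Lemma 9.** *Let finitely many complex $d\times d$ matrices satisfy $\sum_b\alpha_b^*\alpha_b=\sum_b\alpha_b'^*\alpha_b'=I$. Let $\sigma$ be the norm of $X\mapsto\sum_b\alpha_b^*\alpha_bX\alpha_b'^*\alpha_b'$ for the Frobenius inner product. If all $\|C_b\|<1$, then*
$$\Psi\Big(\sum_b\alpha_b^*C_b\alpha_b'\Big)\le\sigma\sum_b\Psi(C_b).$$

*Proof.* Let $\Phi(C)=\sum_b\alpha_b^*C_b\alpha_b'$. The operator in the statement is $\Phi\Phi^*$, so $\|\Phi(C)\|_F^2\le\sigma\sum\|C_b\|_F^2$. The stacked $\alpha_b$ form an isometry, and so do the $\alpha_b'$. Hence also $\|\Phi(C)\|\le\max_b\|C_b\|$.

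The squared Frobenius distance from a matrix to the operator-norm ball of radius $t$ is $\sum_i(s_i-t)_+^2$, where the $s_i$ are its singular values. The two norm bounds therefore give, for every $t\ge0$,
$$\sum_i\big(s_i(\Phi(C))-t\big)_+^2\le\sigma\sum_{b,i}\big(s_i(C_b)-t\big)_+^2.$$
Finally, $\psi(s)=-\log(1-s^2)$ satisfies
$$\psi(s)=s^2+\tfrac12\int_0^1(s-t)_+^2\,\psi'''(t)\,dt,\qquad\psi'''\ge0\text{ on }[0,1).$$
Combining the inequalities with these weights proves the lemma. ∎

### 5.2 The column space

**Proposition 10.** *The law of $V=\operatorname{col}[Z,W]$ is contiguous to the uniform law $P_0$ on $p$-dimensional subspaces of $\mathbb R^n$.*

*Proof.* We use two standard densities [15]. A $d\times d$ corner of a Haar orthogonal matrix of size $m\ge2d$ has density $a_m\det(I-QQ^\top)^{(m-2d-1)/2}$ on $\{\|Q\|<1\}$. For a Haar unitary matrix, the density is proportional to $\det(I-CC^*)^{m-2d}$.

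*Step 1: the second moment.* Given $Z$, the space $V$ is uniform among those containing $\operatorname{col}Z$. Let $\mathcal E$ be a set of values of $Z$. Let $h$ be the density, relative to the uniform law, of $\operatorname{col}Z$ restricted to $\{Z\in\mathcal E\}$. The restricted law of $V$ then has density $L(V)$, the average of $h$ over the $d$-dimensional subspaces of $V$.

Consequently $E_0L^2=E\,h(\mathcal Z)h(\mathcal Z')$, where $\mathcal Z,\mathcal Z'$ are drawn independently and uniformly inside a uniform $V$. This pair is rotation invariant, so its law is determined by its principal angles. By the corner formula, its density relative to an independent uniform pair is $(a_p/a_n)e^{(n-p)\Psi(Q)/2}$. Here $Q$ is the matrix of inner products of orthonormal bases. Since $a_p\le a_n$,
$$E_0L^2\le E\big[\mathbf 1_{\mathcal E}(Z)\mathbf 1_{\mathcal E}(Z')\,e^{(n-p)\Psi(Q)/2}\big], \tag{16}$$
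where $Z'$ is an independent copy of $Z$ and
$$Q=(Z^\top Z)^{-1/2}Z^\top Z'(Z'^\top Z')^{-1/2}.$$

For every set $\mathcal A$ we have $P(V\in\mathcal A)\le P(Z\notin\mathcal E)+(E_0L^2\cdot P_0(\mathcal A))^{1/2}$. It thus suffices to bound (16) for sets $\mathcal E$ of probability tending to one.

By (15), we can fix $\eta\in(0,1)$ with
$$(1-c)\kappa(1+\eta)^3(1-\eta)^{-3}<1.$$
Put $\epsilon=(1-c)\eta^2/8$.

*Step 2: frequency bands.* Let $n=2Mm$, where $M$ is a large constant chosen below. For $1\le j\le n/2$, set
$$\omega_j=\frac{\pi(2j-1)}n,\qquad\hat z_j=\sqrt{2/n}\,\sum_te^{-it\omega_j}z_t.$$
This transform is a real-linear isometry. Divide $(0,\pi)$ into $M$ equal bands. Let $Z_b$ be the $m\times d$ matrix with rows $\hat z_j^*$ for $\omega_j$ in band $b$, and let $F_b$ be the average of $F$ over that band. Then
$$Z^\top Z'=\operatorname{Re}\sum_{b=1}^MZ_b^*Z_b',\qquad\frac{Z_b^*Z_b}{2m}\to F_b\quad\text{in probability}.$$
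The means converge by Fejér's theorem, and the variances are $O(1/n)$ because $F$ is bounded.

In the *band model*, the $\hat z_j$ are independent circular complex Gaussian vectors with covariance $2F_b$. We compare it with the true law.

The true covariance matrix is block Toeplitz with symbol $F$. It differs by $o(n)$, in squared Frobenius norm, from the matrix with blocks $n^{-1}\sum_{\omega=\pm\omega_j}e^{i(s-t)\omega}F(\omega)$. For a trigonometric polynomial the two differ in $O(1)$ entries, and the general case follows by uniform approximation. Replacing $F$ by its band averages gives the covariance of the band model. This changes the matrix in operator norm by an amount that tends to zero as $M\to\infty$.

Both covariance matrices have spectra in a fixed compact subset of $(0,\infty)$. The Kullback–Leibler divergence is therefore at most a constant times their squared Frobenius distance. So it is at most $\epsilon n/2$ when $M$, and then $n$, is large. The log-likelihood ratio is a Gaussian quadratic form with variance $O(n)$. Hence, with probability tending to one,
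$$\text{the true density of }Z\text{ is at most }e^{\epsilon n}\text{ times its band-model density}. \tag{17}$$

Put $\alpha_b=(Z_b^*Z_b/2)^{1/2}(Z^\top Z)^{-1/2}$, and define $\alpha_b'$ likewise from $Z'$. Let $\Theta_b,\Theta_b'$ be the polar factors of $Z_b,Z_b'$, and put $C_b=\Theta_b^*\Theta_b'$. Define all these objects, and $F_b$, for negative $b$ by complex conjugation. Summing over $b=\pm1,\dots,\pm M$,
$$\sum_b\alpha_b^*\alpha_b=I,\qquad Q=\sum_b\alpha_b^*C_b\alpha_b'.$$
Also $\alpha_b^*\alpha_b\to F_b/(2M)$ in probability. Take $M$ large enough that $X\mapsto(2M)^{-1}\sum_bF_bXF_b$ has norm at most $(1+\eta)\kappa$.

*Step 3: the good set.* Given $Z$, the matrix $Z^\top Z'/\sqrt n$ is centred Gaussian. Since the $R_k$ are summable, its conditional covariance operator converges in probability to $I+\mathcal T_{R,R}$. Let $\mathcal E$ require the following:

1. $Z^\top Z\succeq(1-\eta)nI$.
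2. That conditional covariance has norm at most $(1+\eta)\kappa$.
3. Property (17) holds.
4. Each $\alpha_b^*\alpha_b$ is within a small fixed distance of $F_b/(2M)$. The distance is chosen so that, for $Z,Z'\in\mathcal E$, Lemma 9 applies with $\sigma\le(1+\eta)^2\kappa/(2M)$.

Then $P(Z\in\mathcal E)\to1$.

*Step 4: small overlaps.* If $\|Q\|^2\le\eta$ and $Z,Z'\in\mathcal E$, then
$$\Psi(Q)\le\frac{\|Q\|_F^2}{1-\eta}\le\frac{\|Z^\top Z'\|_F^2}{(1-\eta)^3n^2}.$$
Integrating over $Z'$ given $Z$ bounds this part of (16) by
$$\Big(1-\frac{(1-p/n)(1+\eta)\kappa}{(1-\eta)^3}\Big)^{-d^2/2}=O(1).$$

*Step 5: large overlaps.* If $\|Q\|^2>\eta$, then $\Psi(Q)>\eta$, so $\Psi(Q)\le(1+\eta)\Psi(Q)-\eta^2$. Apply Lemma 9, and use (17) to pass to the band model for both copies. This part of (16) is at most
$$e^{2\epsilon n-\eta^2(n-p)/2}\ E_{\rm band}\prod_{b=1}^Me^{\rho_nm\Psi(C_b)},\qquad\rho_n=(1+\eta)^3\kappa(1-p/n).$$
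Note that $\lim\rho_n<1$.

In the band model, $C_1,\dots,C_M$ are independent corners of Haar unitary matrices of size $m$. Put $I(s)=\int_{\|C\|<1}\det(I-CC^*)^s\,dC$. Then $I(s)\asymp s^{-d^2}$ as $s\to\infty$: bound the integrand above by $e^{-s\|C\|_F^2}$, and below by a constant on $\|C\|_F\le s^{-1/2}$. Each factor therefore has expectation
$$\frac{I((1-\rho_n)m-2d)}{I(m-2d)}=O(1).$$
The prefactor tends to zero by the choice of $\epsilon$. So (16) is bounded. ∎

### 5.3 Hiding the coordinate system

Proposition 10 covers procedures invariant under $GL_p$. That group is not amenable, so the Hunt–Stein argument does not extend the bound to all procedures. The triangular group is amenable, but reduction by it leaves the whole Gram–Schmidt frame of the data matrix. We need a prior under which this frame reveals essentially no more than $V$.

Write $U(X)$ for the Gram–Schmidt frame of an $n\times p$ matrix $X$.

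**Proposition 11.** *There is a random invertible matrix $G_0$, independent of $(Z,W)$, such that the law of $U([Z,W]G_0^\top)$ is contiguous to the uniform law on orthonormal $p$-frames.*

*Proof.* Let $r=p-d$, and let $W_j$ be the columns of $W$. We choose vectors $\beta_j\in\mathbb R^d$ and form $X$ with columns
$$x_j=W_j+Z\beta_j\quad(j\le r),\qquad x_j=Z\beta_j\quad(r<j\le p).$$
For $0\le j\le r$, let $\Pi_j$ project onto the span of $x_1,\dots,x_j$. Put $\mathbf b_j=[\beta_1,\dots,\beta_j]$ and
$$\Gamma_j=Z^\top(I-\Pi_j)Z,\qquad\tilde\Gamma_j=(n-j)(I+\mathbf b_j\mathbf b_j^\top)^{-1}.$$
For $j\le r$, let $s_j=\chi^2_{n-p}/\chi^2_{r-j+1}$, with all these chi-squared variables independent of each other and of $(Z,W)$. For $j>r$, let $s_j=1$. Write $j^-=\min(j-1,r)$.

We compare two ways of drawing the $\beta_j$ successively:
$$\text{oracle: }\ \beta_j\sim N(0,s_j\Gamma_{j^-}^{-1}),\qquad\qquad\text{blind: }\ \beta_j\sim N(0,s_j\tilde\Gamma_{j^-}^{-1}).$$
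The blind scheme does not look at $(Z,W)$. It defines $G_0$, which is invertible almost surely.

*Step 1: the oracle frame is uniform in $V$.* Condition on $Z$ and the first $j-1$ steps, where $j\le r$. The range of $I-\Pi_{j-1}$ splits into $\mathcal Z_j=\operatorname{col}((I-\Pi_{j-1})Z)$, of dimension $d$, and its orthogonal complement $\mathcal N_j$. Put $m=r-j+1$, so that $\dim\mathcal N_j=m+n-p$.

The residual of $x_j$ is conditionally Gaussian, with variance $1+s_j$ on $\mathcal Z_j$ and variance 1 on $\mathcal N_j$. Its direction within $\mathcal N_j$ is uniform. Independently, its $\mathcal Z_j$-component divided by the length of its $\mathcal N_j$-component has the law of
$$\frac{g\sqrt{1+s_j}}{\chi_{m+n-p}}\ \overset{\rm law}=\ \frac g{\chi_m},\qquad g\sim N(0,I_d).$$
This is the beta–gamma identity, since $(1+s_j)^{-1}\sim\operatorname{Beta}(m/2,(n-p)/2)$.

Now consider a uniform frame of a uniform $V\supset\operatorname{col}Z$. Given $Z$ and its first $j-1$ vectors, the rest of $V$ is $\mathcal Z_j$ plus a uniform $m$-dimensional subspace of $\mathcal N_j$, by rotation invariance. The next vector is uniform on the unit sphere of that sum. So it has exactly the conditional law just computed.

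For $j>r$, the oracle residuals $(I-\Pi_r)x_j$ are independent standard Gaussian vectors in the remaining $d$-dimensional space. They complete the frame uniformly. Thus the oracle frame is a uniform frame of $V$. By Proposition 10, its law is contiguous to the uniform law on frames.

*Step 2: the blind covariances are accurate.* Put $E_j=\tilde\Gamma_j^{-1/2}\Gamma_j\tilde\Gamma_j^{-1/2}-I$. We claim that, under the blind scheme,
$$\sum_{j=0}^r\|E_j\|_F^2=O_P(1),\qquad\max_j\|E_j\|=o_P(1). \tag{18}$$

First replace $Z$ by a standard Gaussian matrix $Z_0$. Given the $\beta$'s, $\Gamma_j$ is the residual sum of squares in a Gaussian regression. It is Wishart with $n-j$ degrees of freedom and scale $(I+\mathbf b_j\mathbf b_j^\top)^{-1}$. So $E\|E_j\|_F^2=O(1/n)$ and $E\|E_j\|_F^4=O(1/n^2)$, which gives (18).

In general, the law of the $E_j$ depends on $Z$ only through $Z^\top Z$, because $W$ is rotation invariant. We may therefore replace $Z$ by $Z_0D$, where
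$$D=(Z_0^\top Z_0)^{-1/2}(Z^\top Z)^{1/2}=I+O_P(n^{-1/2}).$$
If $\Omega_j$ is the Gram matrix of $[W_1,\dots,W_j,Z]$, block inversion gives
$$\Gamma_j^{-1}=[-\mathbf b_j,\ I]\ \Omega_j^{-1}\ [-\mathbf b_j,\ I]^\top.$$
Since $c<1$, the Gram matrix of $[W,Z_0]$ has all eigenvalues of order $n$ with probability tending to one. So do its principal submatrices. Passing from $Z_0$ to $Z_0D$ thus changes every $\Omega_j$, and hence every $\Gamma_j$, by a factor $1\pm O_P(n^{-1/2})$ in the positive semidefinite order, uniformly in $j$. This preserves (18).

*Step 3: comparison of the schemes.* On the space of $(Z,W,s,\beta)$, the log-likelihood ratio of the blind law to the oracle law is
$$\frac12\sum_{j=1}^p\big(g_j^\top E_{j^-}g_j-\operatorname{tr}E_{j^-}\big)+\frac12\sum_{j=1}^p\big(\operatorname{tr}E_{j^-}-\log\det(I+E_{j^-})\big),$$
where $g_j=s_j^{-1/2}\tilde\Gamma_{j^-}^{1/2}\beta_j$.

Under the blind law, $g_j$ is standard Gaussian given $(Z,W,s)$ and the earlier $\beta$'s. The first term is therefore a martingale with predictable variation $\frac12\sum_j\|E_{j^-}\|_F^2=O_P(1)$. Stopping before this variation exceeds a large constant shows that the term is $O_P(1)$. The second term is $O_P(1)$ by (18).

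The likelihood ratio is thus tight under the blind law. So the blind law is contiguous to the oracle law, and Step 1 completes the proof. ∎

### 5.4 Conclusion

Let $X_1=[Z,W]G_0^\top$, and let $X_0$ be a standard Gaussian $n\times p$ matrix. Write $X_i=U(X_i)T_i$, where $T_i$ is upper triangular with positive diagonal.

These triangular matrices form a solvable, hence amenable, group. By Reiter's property [13], there are probability measures $\lambda_k$ on it with $\|t\lambda_k-\lambda_k\|_{\rm TV}\to0$ for every group element $t$. For each $n$, dominated convergence then gives a measure $\lambda$ with
$$E\|T_i\lambda-\lambda\|_{\rm TV}\le1/n,\qquad i=0,1.$$

Draw $T\sim\lambda$ independently of everything else. The law of $X_iT$ is within $1/n$ in total variation of the law of $U(X_i)T$. Since $U(X_0)$ is uniform, Proposition 11 gives
$$\operatorname{Law}(X_1T)\lhd\operatorname{Law}(X_0T).$$
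The matrix $X_1T$ is the data matrix of model (1) with dynamics $R$ and $G=T^\top G_0$. The matrix $X_0T$ is the data matrix of the white-noise model with $G=T^\top$. This proves Theorem 2. ∎
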